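\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\def\m{\operatorname{m}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\ii{\mathrm{i}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\K{\mathcal{K}}
\def\kk{\mathbf{k}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title{All functional equations for the Mahler measures of four genus-one families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

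\begin{abstract}
We determine every functional equation of $\m(k+x+1/x+y+1/y)$ whose
arguments are algebraic functions of real or complex variables. All of them,
including the nonlinear ones, follow from the Hecke equations of Lal\'{\i}n
and Rogers, a monodromy relation, and complex conjugation. The same holds for
three other genus-one families, in the range of their $q$-series. We also prove
that the Mahler measure of the level five family cannot be expressed through
generalized hypergeometric functions. This settles the two open problems of
Lal\'{\i}n and Rogers.
\end{abstract}

\section{History and introduction}

This paper describes all of the functional equations satisfied by the Mahler
measures of four families of genus-one curves. The (logarithmic) Mahler measure
of a nonzero Laurent polynomial in two variables is the average
\[
\m(P)=\int_0^1\int_0^1\log\left|P\left(\e^{2\pi\ii\theta_1},
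\e^{2\pi\ii\theta_2}\right)\right|\d\theta_1\d\theta_2 .
\]

The best known example is $m(k):=\m(k+x+1/x+y+1/y)$. Following work of Deninger
\cite{Den}, Boyd \cite{Bo} conjectured that for integers $k\neq0,\pm4$ it is a
rational multiple of $L'(E_k,0)$, where $E_k$ is the associated elliptic curve.
Rodriguez-Villegas \cite{RV} expressed $m(k)$ as the integral of an Eisenstein
series of weight three. Kurokawa and Ochiai \cite{KO} then found that for real
$k\neq0$
\begin{equation}\label{ko}
m\left(4k^2\right)+m\left(\frac{4}{k^2}\right)
=2m\left(2\left(k+\frac1k\right)\right).
\end{equation}
Lal\'{\i}n and Rogers \cite{LR} obtained a further equation for each prime, and
used the first of these together with Eq.~\eqref{ko} in their proof that
$m(8)=4m(2)$. Functional equations have since entered many proofs of cases of
Boyd's conjectures; see Lal\'{\i}n \cite{La}, Mellit \cite{Me}, and Rogers and
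Zudilin \cite{RZ1,RZ2}.

The four functions studied in \cite{LR} are
\begin{align*}
\mu(t)&=m\left(4/\sqrt t\right),\\
n(t)&=\m\left(x^3+y^3+1-3t^{-1/3}xy\right),\\
g(t)&=\m\left((x+y)(x+1)(y+1)-xy/t\right),\\
r(t)&=\m\left((x+y+1)(x+1)(y+1)-xy/t\right).
\end{align*}
That paper left two problems, numbered 3 and 2 in the arXiv version. One is to
characterize all functional equations of $\mu(t)$. The other is to write $r(t)$
in terms of generalized hypergeometric functions, as can be done for the other
three measures. To our knowledge both have remained open. We will solve the
first, and show that the second is impossible.

Put $q=\e^{2\pi\ii\tau}$ and $\chi=\chi_{-4}$. For $\tau$ in the upper
half-plane $\HH$, let
\[
F(\tau)=-\Re\left[\frac12\log q
+2\sum_{j=1}^\infty j\chi(j)\log\left(1-q^j\right)\right].
\]
Then $\mu(\lambda(2\tau))=F(\tau)$ on the region
$\mathcal D=\{|\Re\tau|\le\frac12,\ |\tau\pm\frac14|\ge\frac14\}$, which the
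modular function $\lambda(2\tau)$ maps onto $\C\setminus\{0,1\}$. Outside
$\mathcal D$, the series gives the other branches of the harmonic continuation
of $\mu$. For every prime $p$ and every
$\gamma=\mat{*}{*}{4c}{d}\in\Gamma_0(4)$ we have
\begin{align}
\sum_{j=0}^{p-1}F\left(\frac{\tau+j}{p}\right)
&=\left(1+p^2\chi(p)\right)F(\tau)-p\chi(p)F(p\tau),\label{F1}\\
\chi(d)F(\gamma\tau)&=cF\left(\frac{\tau}{4\tau+1}\right)+(d-c)F(\tau),
\label{F2}\\
F(-\bar\tau)&=F(\tau).\label{F3}
\end{align}
Eq.~\eqref{F1} is the Hecke equation of \cite{LR}, and Eq.~\eqref{F2} describes
the monodromy of $\mu$.

Since Eq.~\eqref{ko} requires $k$ to be real, we must allow real variables. An
\textit{algebraic function} on an open box $I\subset\mathbb R^d$ will mean a
real-analytic function $I\to\C$ which is algebraic over $\C(s_1,\dots,s_d)$.
This includes algebraic functions of complex variables, and their conjugates.
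Let $\K$ be the field generated by algebraic functions, their logarithms, and
complete elliptic integrals of the first and second kinds with algebraic
moduli. If $t_1,\dots,t_m$ are nonconstant algebraic functions, then after
shrinking $I$ we can write $t_i=\lambda(2\tau_i)$ with real-analytic
$\tau_i:I\to\mathcal D$.

\begin{theorem}\label{main1}
Let $t_1,\dots,t_m$ be nonconstant algebraic functions.
\begin{enumerate}
\item If $\sum c_i\mu(t_i)\in\K$ for some constants $c_i$, then the sum is
zero, and the identity $\sum c_iF(\tau_i)=0$ is a linear combination of
instances of equations \eqref{F1}, \eqref{F2} and \eqref{F3}.
\item These linear identities generate the ideal of all polynomial relations
among the $\mu(t_i)$ with coefficients in $\K$.
\end{enumerate}
\end{theorem}

The terms that cancel in such a linear combination may lie on any branch of
$\mu$. Theorem \ref{general} is a more general statement, which treats the four
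families at once.

For the second problem, a \textit{hypergeometric function} will mean any
solution of
\begin{equation}\label{hyp}
\prod_{j=1}^{n_2}\left(x\frac{\d}{\d x}+b_j\right)h
=x\prod_{i=1}^{n_1}\left(x\frac{\d}{\d x}+a_i\right)h,
\qquad a_i,b_j\in\C .
\end{equation}
This class contains every convergent ${}_pF_q$, as well as $x^a$, $\log x$ and
$\e^x$.

\begin{theorem}\label{main2}
On any interval of sufficiently small positive numbers, $r(t)$ is transcendental
over the field generated by all functions $h(x(t))$, with $h$ hypergeometric and
$x$ algebraic.
\end{theorem}

This field is closed under complex conjugation, so taking real parts does not
help.

In Section \ref{sec2} we will find the identities which hold on all of $\HH$, by
translating them into relations between lattices. The argument is in the spirit
of Kubert's universal distribution \cite{Ku} and of boundary values on trees
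\cite{Ca}. As in Beilinson's work \cite{Be}, Eisenstein series are detected by
their constant terms. In Section \ref{sec3} we will show that no other
identities exist. The tools are the Kolchin--Ostrowski theorem and a special
case of Deligne's rigidity theorem \cite{Del}. For a single argument, related
independence results for integrals of modular forms are due to Matthes
\cite{Ma}.

Section \ref{sec4} proves Theorem \ref{main2}. Fres\'an, Lam and Qin
\cite{FLQ}, building on Fres\'an and Jossen \cite{FJ}, used differential Galois
theory and trace fields to find $G$-functions of order two which are not
hypergeometric. Their criterion does not apply to $r(t)$, because $r'(t)$
\textit{is} an algebraic multiple of a ${}_2F_1$ with algebraic argument
\cite{LR}. Our obstruction lies in the unipotent part of the Galois group, and
comes from the fact that $SL_2(\Z/5^n\Z)$ is perfect.

\section{Mahler measures and Eisenstein series}\label{sec2}

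Throughout the paper a \textit{level} $N$ is either $4$ or an odd prime. The
group $GL_2(\Q)$ acts on $\HH$, where a matrix of negative determinant is applied
to $\bar\tau$. For a row vector $w=(c,d)$ put $w(\tau)=c\tau+d$, and for real
vectors $v$ and $w\neq0$ put
\[
\kappa(w,v;\tau)=\frac{\Im\tau}{|w(\tau)|^2}\Re\frac{v(\tau)}{w(\tau)} .
\]
We extend $\kappa$ linearly to $v\in\C^2$. With $D=2\ii\,\partial/\partial\tau$,
direct calculation gives
\begin{equation}\label{kappa}
D\kappa(w,v;\tau)=\frac{v(\tau)}{w(\tau)^3},\qquad
\kappa(w,v;\alpha\tau)=|\det\alpha|\,\kappa(w\alpha,v\alpha;\tau)
\end{equation}
for $\alpha\in GL_2(\Q)$. Let $e=(0,1)$. For $a\in(\Z/N\Z)^*$ define the
absolutely convergent series
\[
\rho_{N,a}(\tau)=\sum_{\substack{w\in\Z^2\text{ primitive}\\
w\equiv ae\ (\mathrm{mod}\ N)}}\kappa(w,e;\tau).
\]
It is harmonic by Eq.~\eqref{kappa}. We set $\rho_{N,a}=0$ if $a$ is not a unit,
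and we omit $N$ when it is fixed.

Let $t_4=\lambda(2\tau)$ and
$t_3=27\eta(3\tau)^{12}/(\eta(\tau)^{12}+27\eta(3\tau)^{12})$. Let $t_6$ be the
cube of Ramanujan's cubic continued fraction, and let $t_5$ be the fifth power
of the Rogers--Ramanujan continued fraction. The next lemma restates the
$q$-series of \cite{RV} and \cite{St}, which are collected in
\cite[Section 2]{LR}.

\begin{lemma}\label{qseries}
When $\Im\tau$ is large,
\begin{align*}
\mu(t_4)&=\pi\rho_{4,1}(\tau),& n(t_3)&=\tfrac{2\pi}{3}\rho_{3,1}(\tau),\\
r(t_5)&=2\pi\rho_{5,1}(\tau),&
g(t_6)&=\tfrac{2\pi}{9}\left(\rho_{3,1}(\tau)+4\rho_{3,1}(2\tau)\right).
\end{align*}
Moreover $F=\pi\rho_{4,1}$, and the first formula holds on all of $\mathcal D$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{kappa}, $D\rho_{N,1}$ is the Eisenstein series
\[
\mathcal E_N(\tau)=1+\frac{2}{\varphi(N)}\sum_{\psi}\frac{2}{L(-2,\psi)}
\sum_{j=1}^\infty\frac{\psi(j)j^2q^j}{1-q^j},
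\]
where $\psi$ runs over the odd characters modulo $N$. The number $2/L(-2,\psi)$
equals $-4$ for $N=4$, and $-9$ for $N=3$. For $N=5$ and $\psi(2)=\pm\ii$ it
equals $-(2\mp\ii)$. Comparison with the $q$-series shows that in the formulas
for $\mu$, $n$ and $r$, both sides have the same derivative. The constants agree
because $\rho_{N,1}(\tau)-\Im\tau\to0$ as $\Im\tau\to\infty$. The formula for
$g$ follows from $3g(t_6(\tau))=n(t_3(\tau))+4n(t_3(2\tau))$, proved in
\cite{LR}.

Finally, $\mu$ is continuous on $\C^*$. It is harmonic off $[1,\infty)$, where
the polynomial has no zeros on the torus. The points of $\mathcal D$ above this
ray are the two boundary semicircles, so the first formula extends to
$\mathcal D$.
\end{proof}

For primes $p$ and $\gamma=\mat{*}{*}{Nc}{d}\in\Gamma_0(N)$, the
\textit{basic equations} of level $N$ are
\begin{align}
\sum_{j=0}^{p-1}\rho_a\left(\frac{\tau+j}{p}\right)
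&=\rho_a(\tau)+p^2\rho_{pa}(\tau)-p\rho_{pa}(p\tau),\label{B1}\\
\rho_a(\gamma\tau)&=c\rho_{da}\left(\frac{\tau}{N\tau+1}\right)
+(d-c)\rho_{da}(\tau),\label{B2}\\
\rho_a(-\bar\tau)&=\rho_a(\tau).\label{B3}
\end{align}
They will be verified in Lemma \ref{dictionary}. Taking $\gamma=-1$ gives
$\rho_{-a}=-\rho_a$, so for $N=4$ they reduce to equations \eqref{F1} through
\eqref{F3}.

\begin{definition}
An argument is a nonconstant real-analytic map $\tau:I\to\HH$ for which
$j(\tau)$ is algebraic. A term is a formal symbol $\rho_{N,a}(\tau)$, with $a$ a
unit and $\tau$ an argument. A linear combination of terms is basic if it is a
linear combination of basic equations evaluated at arguments.
\end{definition}

The group $PGL_2(\Q)$ permutes the arguments.

\begin{theorem}\label{general}
Consider finitely many terms, of any levels. If no nontrivial linear combination
of them is basic, then the corresponding functions are algebraically independent
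over $\K$.
\end{theorem}

Theorem \ref{main1} follows by applying this to a maximal subset of the terms
$\rho_{4,1}(\tau_i)$ which is linearly independent modulo the basic equations.
The same reasoning applies to $n$, $g$ and $r$ wherever the formulas of Lemma
\ref{qseries} hold. In particular, an identity involving several of the families
splits into one for $\mu$, one for $r$, and one for $n$ and $g$.

\subsection{Functional equations from lattices}

Fix $N$. A \textit{marked lattice} is a lattice $L\subset\Q^2$ together with an
element $\ell\in L/NL$ of order $N$. If $L'\subset L$ has index prime to $N$, we
identify $L'/NL'$ with $L/NL$. Let $\mathcal A$ be the complex vector space
generated by symbols $[L,\ell]$, subject to
\[
[tL,t\ell]=t^{-3}[L,\ell]\qquad(t\in\Q^*).
\]
In particular $[L,-\ell]=-[L,\ell]$.

We attach to $[L,\ell]$ the function $\Phi[L,\ell]$ on $\Q^2\setminus\{0\}$ which
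is homogeneous of degree three, and whose value on a primitive vector $w\in L$
is $\pm1$ if $w\equiv\pm\ell$, and $0$ otherwise. This defines a linear map
$\Phi$ on $\mathcal A$. Consider the relations
\begin{align}
\sum_{L'}[L',\ell]&=[L,\ell]+p[pL,\ell]&&(p\nmid N),\label{T}\\
\sum_{L}[L,\ell']&=p[L',\ell']&&(p\mid N),\label{U}\\
[L,\ell]&=\sum_{\ell'}[L',\ell']&&(p\mid N).\label{Ustar}
\end{align}
In each case $L'\subset L$ has index $p$. In Eq.~\eqref{T} we sum over all $p+1$
sublattices. In Eq.~\eqref{U} we sum over the $p$ lattices $L$ in which $\ell'$
still has order $N$. In Eq.~\eqref{Ustar} we take $L'=\Z\ell+pL$, and we sum over
the $p$ classes $\ell'\in L'/NL'$ congruent to $\ell$ modulo $NL$.

\begin{lemma}\label{relations}
The relations \eqref{U} and \eqref{Ustar} span the same subspace of
$\mathcal A$. All three relations hold after applying $\Phi$.
\end{lemma}

\begin{proof}
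Fix $L'$ and $p\mid N$. Call an element $\ell'\in L'/NL'$ of order $N$ a point.
Call $\ell'+H$ a line if $H$ is a subgroup of order $p$ which is not contained in
$\langle\ell'\rangle$. Through $H=NL/NL'$, the lines correspond to the marked
lattices $(L,\ell)$ with $\Z\ell+pL=L'$. Eq.~\eqref{Ustar} says that a line is
the sum of its points. Eq.~\eqref{U} says that the sum of the lines through a
point is $p$ times that point.

Two distinct lines meet at most once. Since the symbols are odd, each relation
follows from the other once we know that two sets are stable under $-1$: the
other points joined to a given point, and the other lines meeting a given line.
If $N$ is prime, the first set is the complement of $\langle\ell'\rangle$, and
the second consists of the lines not parallel to the given one. If $N=4$, let
$u,u'$ be the elements of order two other than $2\ell'$, so that
$\ell'+u'=-(\ell'+u)$. The first set is then $\{\pm(\ell'+u)\}$. For the line
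$\{\ell',\ell'+u\}$, the second consists of $\pm\{\ell',\ell'+u'\}$.

If $p\mid N$, a vector congruent to $\ell$ modulo $NL$ is primitive in $L$
exactly when it is primitive in $L'$. This gives Eq.~\eqref{Ustar} for $\Phi$.
If $p\nmid N$, a primitive vector $w\in L$ lies in exactly one $L'$, and $pw$ is
primitive in the other $p$. This gives Eq.~\eqref{T}.
\end{proof}

Let $\mathcal B$ be the quotient of $\mathcal A$ by these relations. Let
$\mathcal T$ be the complex vector space with basis $(\alpha,a)$, where
$\alpha\in PGL_2(\Q)$ and $a\in(\Z/N\Z)^*$. We think of $(\alpha,a)$ as
$\rho_a(\alpha\tau)$. Writing $v_\alpha=e\alpha$ for the bottom row of $\alpha$,
define
\[
\beta(\alpha,a)=|\det\alpha|\,[\Z^2\alpha,av_\alpha]\otimes v_\alpha
\in\mathcal A\otimes\C^2 .
\]
This is unchanged when $\alpha$ is rescaled. For $\xi\in\mathcal T$, let
$X_\xi=(\Phi\otimes1)\beta(\xi)$, a function with values in $\C^2$. By
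Eq.~\eqref{kappa}, the function on $\HH$ represented by $\xi$ is
\begin{equation}\label{series}
h_\xi(\tau)=\frac12\sum_{w\in\Z^2\text{ primitive}}\kappa(w,X_\xi(w);\tau).
\end{equation}

\begin{lemma}\label{dictionary}
The kernel of $\beta:\mathcal T\to\mathcal B\otimes\C^2$ is spanned by the basic
equations evaluated at the points $\alpha\tau$. In particular, the basic
equations are true.
\end{lemma}

\begin{proof}
The space $\mathcal A$ is a direct sum of one-dimensional spaces, one for each
marked lattice up to scaling. The basis elements belonging to the same summand
as $(\alpha,a)$ are the $(\gamma\alpha,d^{-1}a)$ with
$\gamma=\mat{*}{*}{Nc}{d}\in GL_2(\Z)$. Their images depend linearly on $(Nc,d)$,
so $\beta$ kills equations \eqref{B2} and \eqref{B3}. These equations reduce all
such elements to $(\alpha,a)$ and $(\mat10N1\alpha,a)$, whose images are
independent. Hence they span the kernel of $\mathcal T\to\mathcal A\otimes\C^2$.

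Now take $p\nmid N$, $L=\Z^2$ and $\ell=pae$. The elements $(\mat1j0p,a)$ and
$p(\mat p001,pa)$ are sent to the $p+1$ elements $p^2[L',\ell]\otimes e$. Also
\[
\beta(1,a)=p^3[pL,\ell]\otimes e,\qquad\beta(1,pa)=[L,\ell]\otimes e .
\]
Thus Eq.~\eqref{B1} is sent to $p^2$ times Eq.~\eqref{T}, tensored with $e$. If
$p\mid N$, the matrices $\mat{1/p}{j/p}01$ show that it is sent to $1/p$ times
Eq.~\eqref{U}, tensored with $e$.

Multiplying on the right by $\alpha$, we obtain each relation \eqref{T} or
\eqref{U} tensored with $v_\alpha$. The vectors $v_\alpha$ which occur for a
given relation span $\C^2$, and this proves the first claim. The second follows
from Lemma \ref{relations} and Eq.~\eqref{series}.
\end{proof}

\subsection{Identities on the whole upper half-plane}

\begin{proposition}\label{injective}
The map $\Phi$ is injective on $\mathcal B$. On primitive vectors $x\in\Z^2$,
each function in its image depends only on $x$ modulo some multiple $M$ of $N$.
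It is multiplied by $\pm1$ when this class is multiplied by a unit
$u\equiv\pm1\pmod N$.
\end{proposition}

\begin{proof}
We will find a spanning set whose images have disjoint supports. For $d$ prime to
$N$, put
\[
S_d[L,\ell]=[dL,\ell]=d^{-3}[L,d^{-1}\ell].
\]
These are commuting operators on $\mathcal B$. Since $p^3S_p$ has finite order,
$1-S_p$ is invertible, and its inverse is a polynomial in $S_p$.

Let $w,b$ be a basis of $L$, and put $L_m=L_m(w)=\Z w+mL$. Call a primitive
vector $w'\in L$ \textit{$m$-equivalent} to $w$ if $w'-w\in NL_m$. In that case
$L_m(w')=L_m(w)$, so this is an equivalence relation. Define
\begin{equation}\label{bracket}
\langle L,w;m\rangle=\prod_{p\mid m,\ p\nmid N}(1-S_p)^{-1}
\sum_d(-1)^{\omega(d)}S_d[L_{m/d},w].
\end{equation}
Here $d$ runs over the squarefree divisors of $m$ prime to $N$, and $\omega(d)$
counts prime factors. This element is odd in $w$, and depends only on the
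$m$-class of $w$.

\medskip\noindent\textit{Step 1: refinement.} We claim that for each prime $p$
\begin{equation}\label{refine}
\langle L,w;m\rangle=\sum_{w'}\langle L,w';mp\rangle ,
\end{equation}
where $w'$ runs over the $mp$-classes inside the $m$-class of $w$. These are
represented by $w+Nmjb$ for $0\le j<p$. If $p\nmid Nm$ there is one more,
represented by $uw+Nmb$ with $p\mid u$ and $u\equiv1\pmod{Nm}$.

If $p\mid N$, then Eq.~\eqref{refine} follows by applying Eq.~\eqref{Ustar} to
each term. Suppose $p\nmid N$, and pair the terms $d$ and $dp$, where $p\nmid d$.
The lattices $L_{mp/d}(w')$ are all of the sublattices of index $p$ in $L_{m/d}$,
except that $pL_{m/dp}$ is missing when $p\mid m$. Omitting the common marking,
Eq.~\eqref{T} gives
\[
\sum_{w'}\left([L_{mp/d}(w')]-S_p[L_{m/d}]\right)=
\begin{cases}
(1-S_p)[L_{m/d}]&\text{if }p\nmid m,\\
[L_{m/d}]-S_p[L_{m/dp}]&\text{if }p\mid m.
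\end{cases}
\]
This proves Eq.~\eqref{refine}.

\medskip\noindent\textit{Step 2: passing to the standard lattice.} For primitive
$w\in L$, choose $t>0$ so that $tw$ is primitive in $\Z^2$. Only finitely many
$t$ occur. Choose $m_1$ with $tm_1L\subset\Z^2$ for all of them. Then $tL_{m_1}$
is a sublattice of $\Z^2$ containing $tw$, so it equals $(\Z^2)_{m_2}(tw)$. Its
index $m_2$ also takes finitely many values.

Let $n$ be a common multiple of $m_1$ and of these $m_2$. Comparing
Eq.~\eqref{bracket} term by term, we find
\[
\langle L,w;m_1n\rangle=t^3\langle\Z^2,tw;m_2n\rangle .
\]
Every generator of $\mathcal B$ has the form $\langle L,w;1\rangle$. Using
Eq.~\eqref{refine} before and after the last formula, we can therefore write any
element of $\mathcal B$ as a combination of the $\langle\Z^2,w;m\rangle$ with a
single $m$.

\medskip\noindent\textit{Step 3: evaluation.} We claim that for primitive
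$x\in L$, the function $\Phi\langle L,w;m\rangle$ takes the value $\pm1$ if $x$
is $m$-equivalent to $\pm w$, and vanishes otherwise. The following calculations
remain valid if the marking $w$ is multiplied by a unit. They are therefore
compatible with the factors $(1-S_p)^{-1}$.

If $x\in L_m$, then $x$ is primitive in every $L_{m/d}$. We may replace each of
these lattices by $L_m$ without changing the value at $x$. The operators in
Eq.~\eqref{bracket} then cancel, leaving $\Phi[L_m,w](x)$, as required.

If $x\notin L_m$, some prime $p$ divides $m$ to a higher power than it divides
the $b$-coordinate of $x$. If $p\mid N$, every multiple of $x$ in $L_{m/d}$ lies
in $pL$, so all of the terms vanish at $x$. If $p\nmid N$, then for $p\nmid d$
the lattices $L_{m/d}$ and $pL_{m/dp}$ contain the same multiples of $x$. The
terms $d$ and $dp$ then cancel. This proves the claim.

For fixed $m$, and classes $w$ taken up to sign, the functions
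$\Phi\langle\Z^2,w;m\rangle$ are thus nonzero with disjoint supports. They also
have the stated periodicity, with $M=Nm$. The proposition follows from Step 2.
\end{proof}

\begin{corollary}\label{halfplane}
Let $h(\tau)=\sum c_i\rho_{N_i,a_i}(\alpha_i\tau)$ with $\alpha_i\in PGL_2(\Q)$.
Then
\[
Dh=\tau f_1(\tau)+f_2(\tau),
\]
where $f_1$ and $f_2$ are modular forms of weight three. If both are cusp forms,
then the formal sum defining $h$ is a combination of basic equations evaluated at
points $\alpha\tau$.
\end{corollary}

\begin{proof}
Let $X=(X_1,X_2)$ be the sum of the functions $X_\xi$ from the various levels. By
equations \eqref{kappa} and \eqref{series}, we have
$f_k=\frac12\sum X_k(w)w(\tau)^{-3}$, summed over primitive $w\in\Z^2$. This is
an Eisenstein series on some $\Gamma(M)$. For $\gamma\in SL_2(\Z)$, the constant
term of $f_k|\gamma$ is $X_k(e\gamma^{-1})$. So $X=0$ if both forms are cuspidal.

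Distinct levels are coprime. We can therefore choose a unit $u$ which is $-1$
modulo one level and $1$ modulo the others. By Proposition \ref{injective}, the
contribution of each level to $X$ vanishes separately. Now apply the injectivity
of $\Phi$ and Lemma \ref{dictionary}.
\end{proof}

Since $X$ is periodic, this also gives a finite test for any proposed identity
$h=0$.

\section{A monodromy explanation}\label{sec3}

We will now show that every functional equation comes from Corollary
\ref{halfplane}. We refer to \cite{PS} for differential Galois theory.

\subsection{Periods and their integrals}

Let $S$ be a compact Riemann surface with finitely many points removed. Suppose
that $\tau$ is a nonconstant multivalued holomorphic map $S\to\HH$, and that
$j(\tau)$ is a rational function on $S$. The monodromy of $\tau$ then has finite
index in $PSL_2(\Z)$. The next lemma is a special case of results in
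\cite[Section 4]{Del}; we include a direct proof.

\begin{lemma}\label{rigid}
Let $\sigma$ and $\tau$ be two such maps, and let $\alpha\in PGL_2(\C)$ act by a
M\"obius transformation. If $\sigma$ and $\alpha(\tau)$ have the same monodromy,
then $\sigma=\alpha(\tau)$ and $\alpha\in PGL_2^+(\Q)$.
\end{lemma}

\begin{proof}
The map $\alpha$ sends parabolic fixed points to parabolic fixed points. Hence it
preserves $\PP^1(\Q)$, and so it is rational. Put $\theta=\alpha(\tau)$, and
suppose that $\theta\neq\sigma$. The function
\[
\log|\sigma-\theta|^2-\log|\Im\sigma|-\log|\Im\theta|
\]
is single-valued and subharmonic on $S$, and it is not harmonic.

At a puncture with finite local monodromy, $\sigma$ and $\theta$ have non-real
limits. At any other puncture the local monodromy is parabolic. After moving its
fixed point to $\infty$, both functions have the form
$\frac{h}{2\pi\ii}\log z+O(1)$ in a local coordinate $z$, with the same real
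$h\neq0$. In either case our function is bounded above. It therefore extends to a
subharmonic function on a compact surface, and must be constant. This is a
contradiction.
\end{proof}

Now consider arguments $\tau(s)$ of one real variable, extended holomorphically
near a generic point. Let $\kk$ be a finite extension of $\C(s)$ containing the
algebraic functions under discussion, and let $S$ be its punctured Riemann
surface. The Schwarzian derivative $\{\tau,s\}$ lies in $\kk$, and the solutions
of $u''+\frac12\{\tau,s\}u=0$ form the space
\[
U_\tau=\C u_1+\C u_2,\qquad u_1=\frac{\tau}{\sqrt{\tau'}},\quad
u_2=\frac1{\sqrt{\tau'}}.
\]
If $f$ is a modular form of weight $w$, then $f(\tau)(\tau')^{w/2}$ is algebraic.

Let $\K_0$ be the differential field generated over $\kk$ by finitely many spaces
$U_\tau$. We enlarge $\kk$ and this finite list whenever convenient. A complete
elliptic integral of the first kind is a modular form of weight one, and the
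integral of the second kind is obtained from it by differentiation. So we may
assume that $\K_0$ contains any given finite set of such integrals.

The group $G=\operatorname{Gal}(\K_0/\kk)$ contains analytic continuation along
the loops in $S$. Each $U_\tau$ is therefore irreducible, and $G$ is reductive.
By Lemma \ref{rigid}, $U_\sigma\cong U_\tau$ only if $\sigma\in GL_2^+(\Q)\tau$.

\begin{lemma}\label{primitive}
Let $\tau_1,\dots,\tau_m$ be pairwise inequivalent under $GL_2^+(\Q)$, and let
$f_{\nu1},f_{\nu2}$ be modular forms of weight three. If $z\in\K_0$ and
\[
z'-\sum_{\nu}\left(\tau_\nu f_{\nu1}(\tau_\nu)
+f_{\nu2}(\tau_\nu)\right)\tau_\nu'\in\kk ,
\]
then all of the $f_{\nu k}$ are cusp forms.
\end{lemma}

\begin{proof}
Fix $\nu$, and write $\tau=\tau_\nu$ and $U=U_\tau$. The corresponding summand
equals $x_1u_1+x_2u_2$, where $x_k=f_{\nu k}(\tau)(\tau')^{3/2}\in\kk$. The
$G$-module generated by $z'$ has finite dimension, so the same is true for $z$.
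Let $\mathcal I$ be the sum of the submodules of $\K_0$ isomorphic to $U$.
Projecting $z$ to its $U$-isotypic component shows that $x_1u_1+x_2u_2$ has a
primitive in $\mathcal I$. Since $G$ spans $\operatorname{End}(U)$, so does
$x_ku$ for every $u\in U$.

Thus, for $f=f_{\nu k}$, every function $(a\tau+b)f(\tau)\tau'$ has a primitive
in $\mathcal I$. This property is preserved if we replace $\tau$ by
$\gamma^{-1}\tau$ and $f$ by $f|\gamma$, with $\gamma\in SL_2(\Z)$. It is
therefore enough to show that the constant term $a_0$ of $f$ vanishes.

There is a loop in $S$ whose action $T$ sends $\tau$ to $\tau+h$, where $h\neq0$
is a period of $f$. After squaring $T$, we may assume that it fixes
$\sqrt{\tau'}$. Then $(T-1)^2$ kills $U$, and hence kills $\mathcal I$. On the
other hand, if $P'(\tau)=\tau f(\tau)$, then
\begin{equation}\label{second}
P(\tau+2h)-2P(\tau+h)+P(\tau)=h\int_\tau^{\tau+h}f=h^2a_0 .
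\end{equation}
Therefore $a_0=0$.
\end{proof}

\subsection{The classification}

We will need the Kolchin--Ostrowski theorem \cite{Ko}. Consider elements of a
differential extension of $\K_0$, with constant field $\C$, whose derivatives lie
in $\K_0$. If they are algebraically dependent over $\K_0$, then some nontrivial
$\C$-linear combination of them lies in $\K_0$.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that the functions $y_i=\rho_{N_i,a_i}(\tau_i)$ satisfy a nontrivial
polynomial relation over $\K$. We will produce a nontrivial basic combination,
using only arguments in the orbits of the $\tau_i$.

We can assume that there is one variable. Indeed, choose a point of $I$ where the
relation stays nontrivial, and where an equation $\tau_i=\alpha\tau_j$ with
$\alpha\in PGL_2(\Q)$ holds only if it holds identically. This excludes countably
many proper analytic subsets. Restrict to a line through a generic such point, on
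which no $\tau_i$ is constant. Distinct arguments $\alpha\tau_i$ remain distinct
on the line, so a basic combination found there is also basic on $I$.

For a smooth function $h$ on $\HH$, and $\iota\in PGL_2(\Q)$ of negative
determinant, the chain rule gives
\begin{equation}\label{chain}
2\ii\frac{\d}{\d s}h(\tau)=(Dh)(\tau)\,\tau'
+\left(D(h\circ\iota^{-1})\right)(\iota\tau)\,(\iota\tau)' .
\end{equation}
By Corollary \ref{halfplane}, we may therefore assume that $y_i'\in\K_0$. Among
the logarithms in the relation, keep a maximal set $\{\log x_j\}$ which is
linearly independent modulo $\K_0$. The Kolchin--Ostrowski theorem gives
\[
\sum c_iy_i+\sum d_j\log x_j\in\K_0,
\]
with constants $c_i$ which are not all zero.

Group the terms according to the $PGL_2(\Q)$-orbits of their arguments. The orbit
of $\tau$ contributes $h(\tau)$, where $h$ is a sum as in Corollary
\ref{halfplane}. No nontrivial element of positive determinant fixes a
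nonconstant argument, so there are two cases.

If the stabilizer of $\tau$ is trivial, then $\tau$ and $-\bar\tau$ are
inequivalent under $GL_2^+(\Q)$. We use Eq.~\eqref{chain} with
$\iota\tau=-\bar\tau$.

Otherwise the stabilizer is $\{1,\iota\}$, where $\iota$ has negative
determinant. Since $\alpha\iota\tau=\alpha\tau$, we may replace $h$ by
$\frac12(h+h\circ\iota)$ without changing the combination of terms. The
right-hand side of Eq.~\eqref{chain} then becomes $2(Dh)(\tau)\tau'$.

Add these derivatives over all of the orbits, and apply Lemma \ref{primitive}.
For every orbit, the two modular forms in $Dh$ are cuspidal. Corollary
\ref{halfplane} shows that $\sum c_i\rho_{N_i,a_i}(\tau_i)$ is basic.
\end{proof}

\subsection{The Kurokawa--Ochiai identity}

The two cases in the last proof explain why some identities hold only for real
parameters. Applying the same argument to a single orbit gives the following.

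\begin{corollary}\label{arcs}
Let $h$ be as in Corollary \ref{halfplane}, and suppose that $h$ is constant along
an argument $\tau(s)$. Then either $h=0$ on $\HH$, or there is a reflection
$\iota\in PGL_2(\Q)$ such that $\iota\tau(s)=\tau(s)$ and $h\circ\iota=-h$.
\end{corollary}

So additional identities occur only along arcs on which the elliptic curve is
isogenous to its complex conjugate.

It was observed in \cite{LR} that Eq.~\eqref{ko} is not a consequence of the
Hecke equations. It does follow once equations \eqref{F2} and \eqref{F3} are
added. Take $N=4$ and $L'=2\Z\times\Z$. Eq.~\eqref{Ustar} reads
$[\Z^2,e]=[L',e]+[L',(4,1)]$, and we have $(4,1)\equiv(-4,1)$ modulo $4L'$. By
Lemma \ref{dictionary}, the identity
\begin{equation}\label{kocomplex}
4F(\tau)=2F(2\tau)+F\left(\frac{2\tau}{1+4\tau}\right)
+F\left(\frac{2\tau}{1-4\tau}\right)
\end{equation}
is basic, and it holds for every $\tau\in\HH$.

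If $\tau$ is purely imaginary, all four arguments lie in $\mathcal D$, and the
last two terms agree by Eq.~\eqref{F3}. The values of $t_4$ at the first three
arguments are $4k^2/(1+k^2)^2$, $k^4$ and $k^{-4}$, with $0<k<1$. Thus
Eq.~\eqref{kocomplex} reduces to Eq.~\eqref{ko}.

\section{The level five family}\label{sec4}

On the imaginary axis, Lemma \ref{qseries} shows that
$r(t_5)=-2\pi\ii\int\mathcal E_5\,\d\tau$. Theorem \ref{main2} is therefore the
case $N=5$ of the next result.

\begin{theorem}\label{nothyp}
Let $N\ge5$ be prime. Then $R=\int\mathcal E_N\,\d\tau$ is transcendental over the
field generated by the functions $h(x)$, where $h$ is hypergeometric and $x$ is
algebraic over $\C(j(\tau))$.
\end{theorem}

For $N\mid M$, let $\Gamma[M]$ consist of the elements of $\Gamma_1(N)$ which are
congruent to scalar matrices modulo $M$. This group is torsion-free. Let
$\mathcal M_M$ be its field of modular functions, and put
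$\mathcal M=\bigcup_M\mathcal M_M$. We write $V$ for the standard two-dimensional
local system on $\Gamma_1(N)\backslash\HH$, and also for the corresponding
Fuchsian differential module. It is self-dual, and it remains irreducible over
every algebraic extension.

\subsection{Reduction to a single equation}

The functions $1$, $R$ and $\int\tau\mathcal E_N\,\d\tau$ span the solution space
$Y$ of a Fuchsian equation on $\Gamma_1(N)\backslash\HH$. Since $\mathcal E_N$ has
weight three, there is an exact sequence
\[
0\to\C\to Y\to V\to0 .
\]
It does not split over any algebraic extension. Indeed, if $T$ is a nontrivial
translation, then $(T-1)^2$ kills $\C\oplus V$, but it does not kill $Y$, by
Eq.~\eqref{second}.

\begin{lemma}\label{reduction}
Suppose that Theorem \ref{nothyp} fails. Then there are an integer $M$, a
nonconstant algebraic function $x$, and an irreducible local system $W$ on
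$\PP^1\setminus\{0,1,\infty\}$ with the following properties. The local monodromy
$T_1$ of $W$ at $1$ satisfies $\operatorname{rank}(T_1-1)=1$, and $V$ embeds in
$x^*W$ on the punctured curve with function field $\mathcal M_M(x)$.
\end{lemma}

\begin{proof}
The failure involves finitely many pairs, each consisting of a nonconstant $x$
and an equation \eqref{hyp}. Enlarge this set so that it is stable under
conjugation over $\mathcal M$. For each pair let $Y_x$ be the space of solutions
$h(x)$. Let $G$ be the Galois group over $\mathcal M$ of the Picard--Vessiot field
generated by $Y$, the functions $x$, and the spaces $Y_x$. It permutes the pairs,
and the stabilizer $G_x$ of a pair has finite index and acts on $Y_x$.

Let $H$ be the normal subgroup which fixes every $x$ and acts trivially on every
$Y_x$. Since $R$ is algebraic over the fixed field of $H$, the identity component
of $H$ fixes $R$. Its fixed vectors in $Y$ form a $G$-module containing $1$ and
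$R$, which must be all of $Y$. Hence $H$ is finite.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $G$, and let
$\mathfrak u_x$ be its image in $\operatorname{End}(Y_x)$. Since $Y$ is not
semisimple, $\mathfrak u$ maps onto $\operatorname{Hom}(V,\C)\cong V$. Since $H$
is finite, $\mathfrak u$ embeds in $\bigoplus\mathfrak u_x$, which is a sum of
modules induced from the groups $G_x$. Induction from a subgroup of finite index
is exact and preserves semisimplicity. By Frobenius reciprocity, $V$ is a
composition factor of some $\mathfrak u_x$ as a $G_x$-module. The corresponding
relation between differential modules is defined over $\mathcal M_M(x)$ for some
$M$.

If $n_1\neq n_2$, then Eq.~\eqref{hyp} is singular only at $0$ and $\infty$. Its
monodromy is abelian, so $V$ cannot occur in $\operatorname{End}(Y_x)$. Hence
$n_1=n_2$. The equation is then Fuchsian, and its local monodromy at $1$ differs
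from the identity by a map of rank at most one \cite[Section 2]{BH}.

Choose a composition series for its monodromy, with factors $W_1,W_2,\dots$. At
most one factor has nontrivial monodromy at $1$. The others are irreducible local
systems on $\C^*$, and so have rank one. All of the factors stay semisimple over
the algebraic extension $\mathcal M(x)$ of $\C(x)$, so $\mathfrak u$ acts
trivially on them. It follows that $V$ is a direct summand of the pullback of
$W=\operatorname{Hom}(W_a,W_b)$ for some $a\neq b$.

One of $W_a$ and $W_b$ has rank one and no monodromy at $1$. Thus $W$ is
irreducible and $\operatorname{rank}(T_1-1)\le1$. The rank is not zero, because
$\dim W\ge2$.
\end{proof}

\begin{lemma}\label{ranktwo}
In Lemma \ref{reduction} we may assume that $W$ has rank two.
\end{lemma}

\begin{proof}
This is the usual analysis of imprimitive hypergeometric groups; compare
\cite[Section 5]{BH}. Let $\Pi=\pi_1(\PP^1\setminus\{0,1,\infty\})$. The loops on
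the curve of $\mathcal M_M(x)$ give a subgroup of finite index which preserves
$V\subset W$. Choose inside it a normal subgroup $\Pi_0$ of $\Pi$ of finite index.
By Clifford's theorem, $\Pi$ permutes the isotypic components of $W|_{\Pi_0}$
transitively. Suppose that there are $d$ of them, and let $W'=V\otimes\C^{l}$ be
the one containing $V$.

Since $\dim W'\ge2$, each conjugate of $T_1$ preserves every component, and acts
nontrivially on exactly one. The local monodromy $T_0$ at $0$ must therefore
permute the components cyclically. The stabilizer of $W'$ corresponds to the
covering $z^d=x$, so $z\in\mathcal M_M(x)$.

The local monodromies at the points $z^d=1$ are $T_0^{\nu}T_1T_0^{-\nu}$ for
$0\le\nu<d$, and exactly one of them is nontrivial on $W'$. After multiplying $z$
by a root of unity, $W'$ is a local system on the $z$-line minus
$\{0,1,\infty\}$.

Its local monodromy at $1$ normalizes the action of $\Pi_0$, so it has the form
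$A\otimes B$. A power of $B$ is scalar, and hence $B$ is diagonalizable. Thus
$A\otimes B=b_1A\oplus\dots\oplus b_lA$. If $l\ge2$, the rank condition forces
some $b_kA=1$. Then $A$ is scalar, and $A\otimes B-1$ has even rank, which is
false. So $l=1$, and we replace $(x,W)$ by $(z,W')$.
\end{proof}

\subsection{A sign obstruction}

\begin{proof}[Proof of Theorem \ref{nothyp}]
Suppose that the theorem fails, and take $x$ and $W$ from Lemma \ref{ranktwo}. Let
$S$ be the curve with function field $\mathcal M_M(x)$. We remove finitely many
points, so that $S$ maps to $\Gamma[M]\backslash\HH$, and $x$ is an unramified
covering of a punctured line $\PP^1\setminus\Sigma$. In a suitable basis, the
monodromy
\[
\theta:\pi_1(\PP^1\setminus\Sigma)\to GL_2(\C)
\]
of $W$ agrees with that of $V$ on loops in $S$. Consequently
\begin{equation}\label{lift}
\theta(\delta)\in\Gamma[M]\quad\text{whenever $\delta$ lifts to a loop in $S$.}
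\end{equation}
We will construct a loop which violates this.

Regard $\tau$ locally as a function of $x$, and let $\tau^\delta$ be its
continuation along an arbitrary loop $\delta$. On the Galois closure of $S$ over
the $x$-line, both $\tau^\delta$ and $\theta(\delta)\tau$ have monodromy
$\epsilon\mapsto\theta(\delta\epsilon\delta^{-1})$. Lemma \ref{rigid} gives
\begin{equation}\label{descent}
\tau^\delta=\theta(\delta)\tau,\qquad\theta(\delta)\in\C^*\cdot GL_2^+(\Q).
\end{equation}

Let $\delta_1,\delta_2,\delta_3$ be loops around $0,1,\infty$, in some order, with
$\theta(\delta_1\delta_2\delta_3)=1$. A power of each lifts to a loop around a
puncture of $S$, where the monodromy is unipotent up to sign. Some punctures lie
above cusps. We may therefore assume that $\theta(\delta_1)$ is a scalar multiple
of a unipotent matrix $C\neq1$, which is rational by Eq.~\eqref{descent}.

Let $A\in SL_2(\C)$ be a scalar multiple of $\theta(\delta_2)$. Since $W$ is
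irreducible, $A$ moves the fixed point of $C$. After conjugating by a rational
matrix, we have
\[
C=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}0&*\\c&*\end{pmatrix},\qquad
C':=ACA^{-1}=\begin{pmatrix}1&0\\-c^2&1\end{pmatrix},
\]
where $c=\tr(CA)-\tr A\neq0$.

The eigenvalues of $A$ and $CA$ are roots of unity. By Eq.~\eqref{descent} the
squares of their traces are rational, so they lie in $\{0,1,2,3,4\}$. Hence $c$ is
an algebraic integer in $\Q(\sqrt2,\sqrt3)$ with $|c|\le4$. Since $c^2$ is also
rational, it is an integer at most $16$ which is a square times $1$, $2$, $3$ or
$6$. In particular it is prime to $N$.

Let $k$ be prime to $N$. The matrices $C^k$ and $C'^k$ are trivial modulo $k$, and
they generate $SL_2(\Z/N^n\Z)$ for every $n$. This group is perfect because
$N\ge5$. So some product of commutators of words in $C^k$ and $C'^k$ is congruent
to $-1$ modulo $N^n$, and to $1$ modulo $k$. Scalars cancel in commutators, so
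this product equals $\theta(\delta)$ for a loop $\delta$.

Now undo the rational conjugation. If $n$ is large and $k$ is sufficiently
divisible, then $\theta(\delta)$ is still integral, is scalar modulo $M$, and is
congruent to $-1$ modulo $N$. In other words, $-\theta(\delta)\in\Gamma[M]$. By
Eq.~\eqref{descent}, continuation along $\delta$ fixes every element of
$\mathcal M_M$. It also fixes $x$, so $\delta$ lifts to a loop in $S$. This
contradicts Eq.~\eqref{lift}, since $\theta(\delta)\equiv-1\pmod N$.
\end{proof}

\section{Conclusion}

The Hecke equations, monodromy and complex conjugation account for all of the
functional equations of $\mu(t)$, and of the $q$-series for $n(t)$, $g(t)$ and
$r(t)$. The last of these has no hypergeometric formula, although its derivative
has one.

These are theorems about functions. They do not classify identities which hold at
isolated parameters, such as $5m(\ii\sqrt2)=3m(3\sqrt2)$ from \cite{LR}, and they
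do not prove Boyd's conjecture for general $k$. They do specify exactly which
functional equations among these measures are available for that purpose.

The argument in Section \ref{sec4} needs a prime $N\ge5$, while levels three and
four are hypergeometric. This leaves a natural question.

\medskip\noindent\textbf{Open Problem:} Which weight three Eisenstein series of
level $2^a3^b$ have hypergeometric integrals?

\end{document}
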